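\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cent}{Centralizer Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\widetilde{\Lambda}_{\gamma}}
\newcommand{\Kg}{\mathcal{K}_{\gamma}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Algebraic self-linking numbers of knots as orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schneiderman proved that self-linking numbers relative to a spherical knot decide whether two knots in an oriented 3--manifold cobound an immersed annulus with all double points paired by Whitney disks. We give a short proof. The singular self-concordances of any based knot determine a group of affine maps whose orbits are exactly the equivalence classes in question, and for a spherical knot these orbits are the self-linking numbers. No theorem on the structure of 3--manifolds is used, and no indeterminacy is computed. The same action simplifies the construction of spherical knots: in the main case one is obtained from the coefficientwise maximum of a finite orbit.
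\end{abstract}

\section{Introduction}

Extending the type 1 invariants of Kirk and Livingston \cite{KL1,KL2}, Schneiderman \cite{S1} obtained concordance invariants of knots in an oriented 3--manifold $M$ by counting double points of immersed annuli in $M\times I$, with weights in $\pi_1M$. His main theorem, Theorem~\ref{main-thm} below, says what this count means geometrically. The proof in \cite{S1} begins by computing the indeterminacy of the count. We show that the theorem follows directly from the rule for stacking annuli. We also reprove the three theorems that accompany it, keeping their original numbers.

For $\gamma\in\pi_1M$, write $\Kg(M)$ for the set of oriented knots freely homotopic to $\gamma$, write $\mathcal{C}_\gamma(M)$ for its set of concordance classes, and write $\zeta=\zeta(\gamma)$ for the centralizer of $\gamma$. An immersed annulus in $M\times I$ joining two knots in $\Kg(M)$ is a \emph{singular concordance}. It has a self-intersection number $\mu$ in a free abelian group $\Lg$, whose basis $\zeta$ permutes by conjugation.

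\paragraph{Null-homotopic knots}
When $\gamma=1$ one can use disks in place of annuli.

\begin{thm}\label{null-thm}
All immersed disks in $M\times I$ bounded by a based null-homotopic knot $k\subset M\times\{0\}$ have the same self-intersection number $\mu(k)\in\widetilde\Lambda_1$. Up to conjugation, $\mu(k)$ depends only on the concordance class of $k$. Every element of $\widetilde\Lambda_1$ occurs.
\end{thm}

\paragraph{Essential knots}
In general one fixes a base knot $k$. The \emph{relative self-linking number} $\mu_k(j)$ is the self-intersection number of a singular concordance from $k$ to $j$, taken modulo $\zeta$ and an \emph{indeterminacy subgroup} $\Phi(k)\le\Lg\rtimes\zeta$.

\begin{thm}\label{rel-thm}
For every $k\in\Kg(M)$, the relative self-linking number is a well-defined surjection
\[
\mu_k\colon\mathcal{C}_\gamma(M)\twoheadrightarrow\Lg/(\Phi(k),\zeta)
\]
which sends the class of $k$ to the orbit of $0$.
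\end{thm}

\paragraph{Spherical knots and $W\!$--equivalence}
Two knots are \emph{$W\!$--equivalent} if some singular concordance between them has all its double points paired by Whitney disks. A knot is \emph{spherical} if it can be carried around every element of $\zeta$ by a singular self-concordance with $\mu=0$.

\begin{thm}\label{main-thm}
Let $k\in\Kg(M)$ be spherical. Then knots $j,j'\in\Kg(M)$ are $W\!$--equivalent if and only if $\mu_k(j)=\mu_k(j')$.
\end{thm}

The route to this theorem in \cite{S1} has four stages. The Sphere Theorem gives embedded representatives of $\pi_2(M\times I)$ (Lemma 3.2.1 there). These give a normal form for certain self-concordances (Lemma 5.2.1), and hence generators for $\Phi(k)$ (Proposition 5.4.1). Finally each generator is realized geometrically (Lemma 6.1.3).

We need none of these stages. With the basing of $k$ held fixed, the elements of $\Lg\rtimes\zeta$ realized by self-concordances form a group $G$. For \emph{every} $k$ in \emph{every} $M$, the $W\!$--equivalence classes are the orbits of $G$ on $\Lg$ (Proposition~\ref{orbit-prop}). The target of $\mu_k$ is the orbit set of $\langle G,\zeta\rangle$, and $k$ is spherical precisely when $\zeta\subset G$.

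\paragraph{Existence of spherical knots}
Let $\mathcal{M}$ be Schneiderman's class of 3--manifolds, defined by excluding a few Seifert fibered submanifolds (Definition~\ref{M-defi}).

\begin{thm}\label{M-thm}
Let $M\in\mathcal{M}$ and $\gamma\in\pi_1M$. If $M$ is compact, or if $\zeta(\gamma)$ is finitely generated, then $\Kg(M)$ contains a spherical knot.
\end{thm}

Compactness is implicit in \cite{S1}, where the proof uses the prime decomposition. The example in \ref{open-example} shows that some such hypothesis is necessary. Our proof starts from the same structure theorem for centralizers as the original one, but it only has to find isotopies around a finite index subgroup of $\zeta$. This also takes care of some classes that the original argument passes over (\ref{root-example}).

\paragraph{Earlier work}
The definitions, the stacking rule, the clasp construction and the isotopies of Lemma~\ref{product-lem} are from \cite{S1}. The closest antecedent of our argument is Remark 6.3.1 of that paper, which concludes from the four stages above that the realized elements fill out $\Phi(k)$ when $k$ is spherical. The use of Seifert submanifolds to control self-homotopies goes back to Kalfagianni \cite{Ka} and to \cite{KL1,KL2}. Two further devices are folklore: separating cycles in $M\times\R$ by a translation, and taking a maximum in place of an average.

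Related invariants appear in the work of Chernov and Rudyak \cite{CR} and Kosanovi\'c \cite{Ko}, and higher order versions in \cite{S2}. Yildiz \cite{Y} gives an account of Theorem~\ref{null-thm}. We know of no proofs of Theorems \ref{main-thm} and \ref{M-thm} other than those in \cite{S1}. The analogues for links sketched there are not treated here.

\paragraph{Conventions}
Manifolds are smooth. All 3--manifolds are connected, oriented and based; they may have boundary and need not be compact. A knot is an embedding of $S^1$ in the interior. Immersed surfaces are proper and generic, and $\pi_1(M\times I)$ is identified with $\pi_1M$.

\section{Preliminaries}

We recall Wall's self-intersection number \cite{W,FQ}, in the form for annuli given in \cite{S1}, and prove the standard facts about it that we use.

\subsection{Self-intersection numbers}

Let $\Lg$ be the free abelian group on the classes of $\pi_1M\setminus\langle\gamma\rangle$ under the relation $g\sim\gamma^ag^{\pm1}\gamma^b$, where $a,b\in\Z$. Elements of $\langle\gamma\rangle$ are read as $0$ in $\Lg$.

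A \emph{whisker} for $k\in\Kg(M)$ is a homotopy class $w$ of paths from the basepoint to $k(1)$ such that $wkw^{-1}=\gamma$. The other whiskers for $k$ are the $\alpha w$ with $\alpha\in\zeta$. A \emph{singular concordance} from $k$ to $j$ is an immersion $H\colon S^1\times I\to M\times I$ restricting to $k$ at level $0$ and to $j$ at level $1$. It is a \emph{concordance} if it is an embedding. Any two knots in $\Kg(M)$ are joined by a singular concordance, namely the trace of a generic homotopy.

For a double point $p$ of $H$, choose paths $c_1,c_2$ in the annulus from $(1,0)$ to the two preimages of $p$, and give $p$ the \emph{label}
\[
g_p=w\,H(c_1)\,H(c_2)^{-1}w^{-1}\in\pi_1M.
\]
As the paths and their order vary, the label runs through exactly the elements $\gamma^ag_p^{\pm1}\gamma^b$. So we may set
\[
\mu(H,w)=\sum_p\sign(p)\,g_p\in\Lg .
\]

Write $H+H'$ for $H$ followed by $H'$, and $-H$ for $H$ turned upside down. Extending $w$ along $H(\{1\}\times I)$ gives a whisker $wH$ for $j$. Turning $H$ upside down changes the sign of each double point, so the definition gives
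\begin{equation}\label{rules}
\begin{aligned}
\mu(H,\alpha w)&=\alpha\,\mu(H,w)\,\alpha^{-1},\\
\mu(H+H',w)&=\mu(H,w)+\mu(H',wH),\\
\mu(-H,wH)&=-\mu(H,w).
\end{aligned}
\end{equation}
In particular the condition $\mu(H)=0$ does not depend on the whisker.

\subsection{Whitney disks and clasps}

A \emph{Whitney disk} pairing double points $p,q$ of opposite sign is a framed immersed disk bounded by two arcs of the annulus, which run from $p$ to $q$ and lie in different sheets at both ends. The arcs of a family of Whitney disks are disjointly embedded in the annulus. The interiors of the disks may meet each other and the annulus.

\begin{lem}\label{whitney-lem}
Two knots are $W\!$--equivalent if and only if they are joined by a singular concordance $J$ with $\mu(J)=0$.
\end{lem}

\begin{proof}
Take two paths in the annulus from the preimages of $p$ to those of $q$, and use them to extend the paths $c_1,c_2$ for $p$ to paths for $q$. They form a null-homotopic loop in $M\times I$ exactly when $g_p=g_q$. Hence points paired by a Whitney disk cancel in $\mu$.

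Conversely, let $\mu(J)=0$. Add local kinks, which have label $1$ and either sign, until the double points with labels in $\langle\gamma\rangle$ have total sign zero. All double points now fall into pairs $p,q$ of opposite sign with $g_p=g_q$ for suitable paths. Each pair thus lies on a null-homotopic loop as above. Make the arcs of these loops disjointly embedded by pushing crossings off their ends. Generic null-homotopies of the loops, framed by boundary twisting \cite[1.3, 1.4]{FQ}, are Whitney disks.
\end{proof}

\begin{lem}\label{clasp-lem}
Given $k$ and $w$, every element of $\Lg$ is $\mu(H,w)$ for some singular concordance $H$ starting at $k$.
\end{lem}

\begin{proof}
Push a finger of $k$ along an embedded arc representing $g$ and once through $k$. The trace has a single double point, with label $g$, and a half twist in the finger changes its sign. Repeat, using the second line of \eqref{rules}.
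\end{proof}

\subsection{Ordered double points}\label{ordered-subsec}

This subsection is needed only for Theorems \ref{null-thm} and \ref{M-thm}. An ordered pair of points with the same image under $H$ has a label in $\langle\gamma\rangle\backslash\pi_1M/\langle\gamma\rangle$. For a double coset $C\ne\langle\gamma\rangle$, let $n_C$ be the signed number of pairs with label $C$. This is the coefficient of $C$ in $\mu$, doubled if $C=C^{-1}$. So the integers $n_C$ determine $\mu$. The same definitions apply to disks and spheres, with $\gamma=1$.

\begin{lem}\label{homotopy-lem}
The number $\mu(H,w)$ is invariant under homotopy of $H$ rel boundary.
\end{lem}

\begin{proof}
Labels are locally constant, and trivial on the diagonal. So for a generic homotopy $H_s$, the triples $(x,x',s)$ with $H_s(x)=H_s(x')$ and label $C$ form a compact oriented 1--manifold. Its boundary lies at $s=0,1$, whence $n_C(H_0)=n_C(H_1)$.
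\end{proof}

\section{Null-homotopic knots and the proof of Theorem~\ref{null-thm}}

Let $D,D'$ be immersed disks bounded by $k$. Reflect $D'$ into $M\times[-1,0]$ and glue it to $D$. The result is a sphere $S$ in $M\times\R$ with $\mu(S)=\mu(D)-\mu(D')$. For $g\neq1$, the integer $n_g(S)$ is the intersection number of the lifts $\widetilde S$ and $g\widetilde S$ in the universal cover $\widetilde M\times\R$. It vanishes, since a translation along $\R$ separates them. Thus $\mu(D)=\mu(D')$.

Attaching a concordance to $D$ adds no double points, so it changes $\mu$ at most by conjugation. All values are obtained by applying Lemma~\ref{clasp-lem} to the boundary of an embedded disk.\qed

\section{Relative self-linking numbers}

Fix any knot $k\in\Kg(M)$ and a whisker $w$ for it.

\subsection{The group of a based knot}

The semidirect product $\Lg\rtimes\zeta$ acts on $\Lg$ by the affine maps
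\[
(z,\phi)\cdot y=z+\phi y\phi^{-1}.
\]
We identify $\zeta$ with the subgroup of pairs $(0,\phi)$.

A singular self-concordance $K$ of $k$ satisfies $wK=\phi w$ for a unique $\phi\in\zeta$, its \emph{latitude}. Put
\[
[K]=(\mu(K,w),\phi)\in\Lg\rtimes\zeta,
\]
and let $G=G(k,w)$ be the set of all such pairs. (In \cite{S1} a latitude may follow any arc across the annulus. This gives the same set of pairs, since the annulus can be reparametrized by Dehn twists.) By \eqref{rules}, for every $H$ starting at $k$,
\begin{equation}\label{action}
\mu(K+H,w)=[K]\cdot\mu(H,w).
\end{equation}
Latitudes multiply under stacking, so $[K+K']=[K][K']$ and $[K-K]=(0,1)$. Therefore $G$ is a subgroup. Replacing $w$ by $\alpha w$ replaces $G$ by $\alpha G\alpha^{-1}$.

\begin{defi}
The \emph{indeterminacy subgroup} $\Phi(k)$ is generated by the groups $G(k,w)$ for all whiskers $w$. It is normalized by $\zeta$, and $\Lg/(\Phi(k),\zeta)$ is the quotient of the orbit set $\Lg/\Phi(k)$ by $\zeta$. The \emph{relative self-linking number} $\mu_k(j)$ is the class of $\mu(H,w)$ in this quotient, for any singular concordance $H$ from $k$ to $j$.
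\end{defi}

The conjugates $\alpha G\alpha^{-1}$ all lie in the subgroup generated by $G$ and $\zeta$. Hence
\begin{equation}\label{target}
\Lg/(\Phi(k),\zeta)=\Lg/\langle G,\zeta\rangle .
\end{equation}

\subsection{Orbits and $W\!$--equivalence}

For $j\in\Kg(M)$, consider the set of all values of the count:
\[
O(j)=\{\mu(H,w): H\text{ is a singular concordance from $k$ to $j$}\}\subset\Lg .
\]

\begin{prop}\label{orbit-prop}
Each $O(j)$ is an orbit of $G$, and every orbit occurs. Moreover $O(j)=O(j')$ if and only if $j$ and $j'$ are $W\!$--equivalent.
\end{prop}

\begin{proof}
The set $O(j)$ is non-empty, and it is $G$--invariant by \eqref{action}. If $H$ and $H'$ both run from $k$ to $j$, then
\[
[H'-H]\cdot\mu(H,w)=\mu(H'-H+H,w)=\mu(H',w).
\]
So $O(j)$ is a single orbit. Every orbit occurs by Lemma~\ref{clasp-lem}.

If $O(j)=O(j')$, choose $H$ from $k$ to $j$ and $H'$ from $k$ to $j'$ with $\mu(H,w)=\mu(H',w)$. Then $J=-H+H'$ runs from $j$ to $j'$, and $\mu(J,wH)=0$ by \eqref{rules}. Conversely, if $J$ runs from $j$ to $j'$ and $\mu(J)=0$, then $\mu(H+J,w)=\mu(H,w)$ for any $H$ from $k$ to $j$. So the orbits $O(j)$ and $O(j')$ meet, and are equal. Now apply Lemma~\ref{whitney-lem}.
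\end{proof}

\subsection{Proof of Theorem~\ref{rel-thm}}

By \eqref{target}, $\mu_k(j)$ is the $\langle G,\zeta\rangle$--orbit containing $O(j)$. It does not depend on $w$, by the first line of \eqref{rules}. Concordant knots are $W\!$--equivalent and $0\in O(k)$, so the theorem follows from Proposition~\ref{orbit-prop}.\qed

\section{Spherical knots and the proof of Theorem~\ref{main-thm}}

\subsection{Spherical knots}

\begin{defi}
A knot $k\in\Kg(M)$ is \emph{spherical} if, for some whisker $w$, every element of $\zeta$ is the latitude of a singular self-concordance of $k$ with $\mu=0$.
\end{defi}

In our notation this reads $\zeta\subset G(k,w)$. If it holds for one whisker it holds for all, since a change of whisker conjugates $G$ by an element of $\zeta$.

\subsection{Proof of Theorem~\ref{main-thm}}

Since $k$ is spherical, $\langle G,\zeta\rangle=G$. So $\mu_k(j)=O(j)$ by \eqref{target}, and Proposition~\ref{orbit-prop} gives the theorem.\qed

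\begin{rem}
For a non-spherical base knot, $\mu_k$ can fail to separate $W\!$--equivalence classes \cite[8.2]{S1}. By Proposition~\ref{orbit-prop}, the loss comes entirely from enlarging $G$ to $\langle G,\zeta\rangle$.
\end{rem}

\section{Fixed points and the proof of Theorem~\ref{M-thm}}

We first give three ways of producing spherical knots. The structure theory of 3--manifolds enters only in \ref{M-subsec} and \ref{M-proof}.

\subsection{Spherical knots as fixed points}

\begin{lem}\label{fixed-lem}
Suppose that $\pi_2M=0$.
\begin{enumerate}
\item The projection $G(k,w)\to\zeta$ is an isomorphism. Thus $\zeta$ acts affinely on $\Lg$ through $G(k,w)$; write $\phi\star y$ for this action.
\item Let $H$ run from $k$ to $j$, and put $y=\mu(H,w)$. Then $(0,\phi)\in G(j,wH)$ if and only if $\phi\star y=y$. In particular, $j$ is spherical if and only if $y$ is a fixed point.
\end{enumerate}
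\end{lem}

\begin{proof}
(i) For $\phi\in\zeta$, the relation $\phi\gamma=\gamma\phi$ gives a map of a torus, hence a self-homotopy of $k$ with latitude $\phi$. So the projection is onto. If $K$ has trivial latitude, it can be homotoped rel boundary to agree with $k\times I$ on $\{1\}\times I$, and then on the remaining 2--cell because $\pi_2M=0$. So $\mu(K)=0$ by Lemma~\ref{homotopy-lem}.

(ii) If $K$ has latitude $\phi$, then so does the self-concordance $-H+K+H$ of $j$, with respect to $wH$. Its self-intersection number is $\phi\star y-y$, by \eqref{rules} and \eqref{action}. By (i) applied to $j$, the pair $(\phi\star y-y,\phi)$ is the only element of $G(j,wH)$ over $\phi$.
\end{proof}

\begin{lem}\label{max-lem}
Suppose that $\pi_2M=0$, and that the latitudes of the self-isotopies of some $k\in\Kg(M)$ form a subgroup of finite index in $\zeta$. Then $\Kg(M)$ contains a spherical knot.
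\end{lem}

\begin{proof}
These latitudes fix $0$, so the orbit $\zeta\star0$ is finite. Let $y\in\Lg$ be its coefficientwise maximum. Each element of $\zeta$ acts by a permutation of the basis followed by a translation, and both operations commute with taking maxima. So $y$ is fixed. Realize $y$ by Lemma~\ref{clasp-lem} and apply Lemma~\ref{fixed-lem}.
\end{proof}

\subsection{Products and models}

\begin{lem}\label{product-lem}
Let $M=F\times T$, where $F$ is a connected oriented $d$--manifold and $T$ is the $(3-d)$--torus, $0\le d\le3$. Then every $\gamma\in\pi_1T$ is represented by a spherical knot.
\end{lem}

\begin{proof}
Represent $\gamma$ by a knot in $B\times T$, where $B\subset F$ is a $d$--ball. Since $F$ is oriented, $B$ can be pushed around any loop in $F$ so as to return by the identity. The factor $T$ can be translated around any loop in $T$. So every element of $\pi_1M$ is the latitude of a self-isotopy.
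\end{proof}

Let $N$ be a 3--manifold and $\gamma'\in\pi_1N$. Call $(N,\gamma')$ a \emph{model} for $(M,\gamma)$ if the interior of $N$, less finitely many points, embeds in $M$ so that the induced map $\pi_1N\to\pi_1M$, for some base path, takes $\gamma'$ to $\gamma$ and $\zeta(\gamma')$ onto $\zeta(\gamma)$.

\begin{lem}\label{model-lem}
If $(N,\gamma')$ is a model for $(M,\gamma)$ and $\gamma'$ is represented by a spherical knot, then so is $\gamma$.
\end{lem}

\begin{proof}
By general position the knot misses the deleted points, and its self-concordances miss their product with $I$. The images of those with $\mu=0$ still have $\mu=0$, and their latitudes fill out $\zeta(\gamma)$.
\end{proof}

\subsection{The class $\mathcal{M}$}\label{M-subsec}

\begin{defi}\label{M-defi}
A 3--manifold belongs to $\mathcal{M}$ if it contains neither of the following:
\begin{enumerate}
\item the orientable total space of a circle bundle over a non-orientable surface (equivalently, over a M\"obius band);
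\item a punctured copy, with either orientation, of a Seifert manifold over $S^2$ whose invariants are
\[
(3,1),(3,1),(3,-2)\quad\text{or}\quad(2,1),(4,-1),(4,-1)\quad\text{or}\quad(2,1),(3,-1),(6,-1).
\]
\end{enumerate}
\end{defi}

A model for a manifold in $\mathcal{M}$ is again in $\mathcal{M}$, since a compact submanifold with non-empty boundary can be isotoped off finitely many points.

Besides the basic theory of Seifert manifolds and 2--orbifolds \cite[\S\S2--3]{Sc}, we use the following result, as does \cite{S1}.

\begin{cent}
Let $P$ be a compact orientable irreducible 3--manifold with empty or incompressible boundary, and let $1\ne\gamma\in\pi_1P$ have non-cyclic centralizer. Then there is a compact Seifert fibered 3--manifold $N\subset P$ such that, for a suitable base path, $\pi_1N\to\pi_1P$ is injective and its image contains $\zeta(\gamma)$.
\end{cent}

For Haken $P$, which includes the case $\partial P\neq\emptyset$, this is due to Jaco and Shalen \cite[Theorem VI.1.6]{JS} and Johannson \cite{Jo}. For all closed $P$ it is contained in \cite[Theorem 1.1]{Fr}, where it is deduced from geometrization.

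\subsection{Proof of Theorem~\ref{M-thm}}\label{M-proof}

\paragraph{Reduction to Seifert manifolds}
If $\zeta$ is finitely generated, choose loops representing $\gamma$ and the generators, and null-homotopies of the commutators of $\gamma$ with the generators. A compact connected submanifold containing all of these is a model. So we may assume that $M$ is compact.

If $\gamma=1$, apply Lemma~\ref{product-lem} with $F=M$. If $\zeta$ is cyclic, a solid torus around a generator is a model, and Lemma~\ref{product-lem} applies with $F=D^2$.

Otherwise, cut $M$ along spheres and compressing disks. This writes $\pi_1M$ as the free product of a free group and groups $\pi_1P$, where each $P$ is as in the Centralizer Theorem and its interior, less finitely many points, embeds in $M$. In a free product, a non-cyclic centralizer of a non-trivial element lies in a conjugate of one factor \cite[\S4.1]{MKS}, and this cannot be the free factor. The Centralizer Theorem therefore provides a Seifert fibered model $N\subset P$. The only orientable Seifert manifolds with $\pi_2\neq0$ are $S^1\times S^2$ and $\R P^3\#\R P^3$, and neither lies in an irreducible manifold. So we may assume that $M\in\mathcal{M}$ is Seifert fibered and $\pi_2M=0$.

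\paragraph{The Seifert fibered case}
By \ref{M-defi}(i) the base orbifold is orientable, so the fibers are the orbits of a circle action. The class $t$ of a regular fiber is central. The quotient $\Gamma=\pi_1M/\langle t\rangle$ is the fundamental group of the base orbifold. It is finite, or a discrete group of orientation-preserving isometries of the hyperbolic or Euclidean plane. Let $\bar\gamma$ be the image of $\gamma$ in $\Gamma$.

If $\bar\gamma=1$, delete the singular fibers and one regular fiber. What remains is a product $F\times S^1$ whose fundamental group maps onto $\pi_1M$. It is a model, and Lemma~\ref{product-lem} applies.

Let $\bar\gamma\neq1$. Any knot in $\Kg(M)$ can be rotated along itself and moved by the circle action. These self-isotopies have latitudes $\gamma$ and $t$. By Lemma~\ref{max-lem} we are done unless $\langle\bar\gamma\rangle$ has infinite index in $\zeta/\langle t\rangle$.

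Suppose that the index is infinite. Non-trivial elements of Fuchsian groups have cyclic centralizers, so $\Gamma$ is Euclidean. A non-trivial rotation in $\Gamma$ has finite centralizer, so $\bar\gamma$ is a translation, and some $\phi\in\zeta$ maps to an independent translation. Thus the base is a closed Euclidean orbifold, and the subgroup $\langle t,\gamma,\phi\rangle$ defines a finite cover of $M$ which is a circle bundle over a torus. This subgroup is abelian, so the bundle has Euler number zero, and hence so does $M$. There are five possible bases.
\begin{itemize}
\item Over $S^2(3,3,3)$, $S^2(2,4,4)$ and $S^2(2,3,6)$, Euler number zero determines $M$ up to orientation. These are the three manifolds excluded by \ref{M-defi}(ii).
\item Over $S^2(2,2,2,2)$, the preimage of an arc joining two cone points is a Klein bottle. Its regular neighborhood is the orientable circle bundle over the M\"obius band, excluded by \ref{M-defi}(i).
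\item Over the torus, $M=T^3$, and Lemma~\ref{product-lem} applies with $F$ a point.\qed
\end{itemize}

\section{Examples}

Neither example is used in the proofs above.

\subsection{A subgroup of index two}\label{root-example}

Let $M=F\times S^1$ with $F$ a pair of pants, let $x$ be a free generator of $\pi_1F$, and take $\gamma=x^2t$. Then $\gamma$ has no proper root, and $\langle\gamma,t\rangle$ has index two in $\zeta=\langle x,t\rangle$. The last step of \cite[7.2]{S1} takes $\zeta$ to be generated by $t$ and a root of $\gamma$, so as written it omits this class. Here, for any $k$, the orbit $\zeta\star0$ is $\{0,z\}$ with $z=x\star0$. The proof of Lemma~\ref{max-lem} makes $k$ spherical by adding clasps that realize the positive part of $z$.

\subsection{A class with no spherical knot in an open manifold}\label{open-example}

For $n\ge0$, let $V_n$ be a genus two handlebody, made of a solid torus $U_n$ with core class $a_n$ and a 1--handle with class $b$. Let $k_n\subset U_n$ be a knot which is a closed braid on $2^n$ strands, and take $k_n(1)$ as basepoint. Embed $V_n$ in the interior of $V_{n+1}$, preserving basepoints, as follows. First wind $U_n$ twice around inside $U_{n+1}$. Then push a finger of the tube $U_n$ around $b$ and once through $U_n$, forming a clasp. Finally run the 1--handle along $b$.

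Put $M=\bigcup V_n$ and $\gamma=a_0$. Then $\pi_2M=0$, and $M\in\mathcal{M}$ because every compact subset embeds in $\R^3$. We have $a_n=a_{n+1}^2$ and
\[
\pi_1M=\zeta*\langle b\rangle,\qquad \zeta=\bigcup_n\langle a_n\rangle\cong\Z[1/2].
\]
Let $Q=\zeta/\langle\gamma\rangle$ and $Q_n=\langle a_n\rangle/\langle\gamma\rangle$. The basis elements $ubv$ of $\Lg$ with $u,v\in\zeta$ are indexed by $Q\times Q$. Write $y\mapsto\bar y$ for the coordinate projection onto their span; it commutes with conjugation by $\zeta$. Let $\chi_n$ be the sum of the basis elements in $Q_n\times Q_n$.

Undoing the clasp and then moving inside $U_{n+1}$ gives a based homotopy $H_n$ from $k_n$ to $k_{n+1}$. The first stage has $4^n$ double points of one sign, with labels $a_n^rba_n^s$ for $r,s$ modulo $2^n$. The labels in the second stage lie in $\zeta$. So $y_n=\mu(H_0+\dots+H_{n-1})$ satisfies
\[
\bar y_n=\pm\chi_0\pm\dots\pm\chi_{n-1}.
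\]
Take $k_0$ as base knot. Rotating $U_n$ is a self-isotopy of $k_n$ with latitude $a_n$, so $a_n\star y_n=y_n$ by Lemma~\ref{fixed-lem}.

A spherical knot would give a fixed point $y$, and then $\bar y-\bar y_n$ would be invariant under conjugation by $a_n$. For large $n$ this element is supported in $Q_{n-1}\times Q_{n-1}$, a set which $a_n$ moves off itself. So $\bar y=\bar y_n$ for all large $n$, which is impossible. Hence $\Kg(M)$ contains no spherical knot, and Theorem~\ref{M-thm} does not extend to all open manifolds in $\mathcal{M}$.

\end{document}
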